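\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ccc}{\mathbf{c}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title[Short proofs for the lattice cohomology of curves]
{Short proofs of the structure theorems for the\\ lattice cohomology of curve singularities}
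\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lattice cohomology of a reduced curve singularity is the cohomology of a tower of cubical complexes $S_n$. The Nonpositivity Theorem of Kubasch, N\'emethi and Schefler says that $S_n$ is contractible for every $n>0$.

We deduce this theorem from a single dimension count, in which a generic linear form on the normalization is multiplied by the maximal ideal. The same linear forms lead to short proofs of their other two structure theorems: $\bH^0$ detects the Gorenstein property, and it determines the multiplicity of a plane curve.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Lattice cohomology was introduced by N\'emethi for normal surface singularities \cite{N}. \'Agoston and N\'emethi \cite{AN} constructed a version for reduced complex curve germs $(C,o)$ of any embedding dimension. If $(C,o)$ has $r$ branches, their valuations define a weight function $w:\bZ^r_{\geq0}\to\bZ$. The lattice points of weight at most $n$ span a finite cubical complex $S_n$, and one sets $\bH^q_{2n}=H^q(S_n,\bZ)$. Restriction from $S_n$ to $S_{n-1}$ makes the sum of these groups a $\bZ[U]$-module.

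\subsection{}
The general shape of this module was determined by Kubasch, N\'emethi and Schefler \cite{KNS}. Our main purpose is to give a short proof of their Nonpositivity Theorem.

\begin{theorem}[\cite{KNS}; see Section \ref{s:nonpos}]\label{th:A}
For every reduced curve singularity and every $n>0$, the space $S_n$ is contractible. In particular, $\bH^q_{{\rm red},2n}=0$ whenever $n>0$ and $q\geq0$.
\end{theorem}

We also reprove the other two main results of \cite{KNS}, which concern the weights $n=0$ and $n<0$.

\begin{theorem}[\cite{KNS}; see Sections \ref{s:gor} and \ref{s:mult}]\label{th:B}
Let $(C,o)$ have multiplicity $m\geq3$.

\noindent (a) The germ is Gorenstein exactly when $\ker(U:\bH^0_0\to\bH^0_{-2})$ has rank at least $2$.

\noindent (b) If the germ is planar, then $2-m$ is the largest $n<0$ for which $U:\bH^0_{2n}\to\bH^0_{2n-2}$ is not injective.
\end{theorem}

The irreducible case of (b) first appeared in \cite{KNS1}. Multiplicities $1$ and $2$ are covered by Remark \ref{rem:small}.

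\subsection{}
The proof of Theorem \ref{th:A} in \cite[Section 6]{KNS} deletes the lattice points $\ell$ with $w(\ell)\geq2$ one by one, each along a `good direction'. The difficulty is to show that such a direction exists. In \cite{KNS} this takes a study of generalized local minima through the semigroup of values, a formula for their weights along dual paths, the matroid inequality, and an analysis of `M-vertices' of cubes. Explicit retractions are then constructed and glued, and a reduction theorem from \cite{AN} finishes the proof. N\'emethi and Schefler \cite[Section 13]{NS} adapt that strategy to the lattice homology of modules, a more general setting which is not treated here.

We keep the plan of deleting vertices along good directions, but find the direction in one step. Take a generic dualizing form with pole orders at most $\ell+(1,\ldots,1)$. If its pole orders were at least $\ell$, multiplying it by the maximal ideal would give $w(\ell)\leq1$. So on some branch $i$ its pole order is less than $\ell_i$, and this $i$ is a good direction. The cubes containing $\ell$ then cancel in pairs. None of the auxiliary results just listed is needed.

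The ingredients are classical. Multiplying a generic form by functions is the usual way to compare the conductor with the delta invariant \cite[Chapter IV]{Serre}, and the expression of $w$ through functions and forms comes from \cite{AN}. Cancelling cubes in pairs is Whitehead's collapsing, as used in combinatorial Morse theory \cite{BB,Forman}.

For Theorem \ref{th:B} we stay closer to \cite{KNS}, and we indicate the borrowed steps where they occur. The main change is Lemma \ref{lem:plane}, a direct estimate which replaces the induction on branches and the case analysis of \cite[5.2]{KNS}. No result on lattice cohomology is assumed anywhere. Beyond standard facts on curve germs, we quote only the numerical Gorenstein criterion \eqref{eq:gor}, and only for Theorem \ref{th:B}.

\subsection{}
Section \ref{s:inv} fixes the notation, and Section \ref{s:forms} introduces the linear forms. Section \ref{s:nonpos} proves Theorem \ref{th:A}; it uses only the definitions and subsection \ref{ss:forms}. Sections \ref{s:gor} and \ref{s:mult} prove the two parts of Theorem \ref{th:B}.

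\section{Invariants of a curve germ}\label{s:inv}

\subsection{The weight function and the lattice cohomology}\cite{AN}
Let $(C,o)$ be a reduced complex curve germ with local ring $(\cO,\mx)$ and normalization $\Ob=\bigoplus_{i=1}^r\bC\{t_i\}$. For $g\in\Ob$ let $\vv_i(g)\in\bZ_{\geq0}\cup\{\infty\}$ be the order of its $i$-th component, and put $\vv=(\vv_1,\ldots,\vv_r)$.

By a lattice point we mean an element of $\bZ^r_{\geq0}$. Vectors are compared coordinatewise. We write $e_1,\ldots,e_r$ for the standard basis, $\one=\sum_ie_i$ and $|\ell|=\sum_i\ell_i$. For a lattice point $\ell$ set
\[
I(\ell)=\{g\in\Ob\mid\vv(g)\geq\ell\},\qquad \cF(\ell)=\cO\cap I(\ell),
\]
\[
\hh(\ell)=\dim\cO/\cF(\ell),\qquad w(\ell)=2\hh(\ell)-|\ell|.
\]
Then $\dim\Ob/I(\ell)=|\ell|$ and $\mx=\cF(\one)$. As $\cF(\ell)/\cF(\ell+e_i)$ has dimension at most one,
\begin{equation}\label{eq:up}
w(\ell+e_i)-w(\ell)=
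\begin{cases}
+1&\text{if some $g\in\cF(\ell)$ has $\vv_i(g)=\ell_i$,}\\
-1&\text{otherwise.}
\end{cases}
\end{equation}

Divide $\bR^r_{\geq0}$ into unit lattice cubes. Let $S_n$ be the union of the closed cubes, of any dimension, all of whose vertices have weight at most $n$. Then $\bH^q_{2n}=H^q(S_n,\bZ)$ and $\bH^q_{{\rm red},2n}=\widetilde H^q(S_n,\bZ)$, and $U$ is induced by $S_{n-1}\subset S_n$.

\subsection{The conductor and the multiplicity}
The number $\delta=\dim\Ob/\cO$ is finite. The \emph{conductor} $\ccc$ is the smallest lattice point with $I(\ccc)\subset\cO$. The ring $\cO$ is Gorenstein if and only if $\dim\cO/I(\ccc)=\delta$, see \cite[Chapter IV]{Serre} or \cite{Bass}. Since $|\ccc|=\hh(\ccc)+\delta$, this criterion reads
\begin{equation}\label{eq:gor}
(C,o)\text{ is Gorenstein}\quad\Longleftrightarrow\quad w(\ccc)=0.
\end{equation}
Plane curves, being hypersurfaces, are Gorenstein.

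Put $m_i=\min\vv_i(\mx)$ and $\mm=(m_1,\ldots,m_r)\geq\one$. The \emph{multiplicity} is $m=|\mm|$. A generic $z\in\mx$ has $\vv(z)=\mm$. Here and below, \emph{generic} means lying outside finitely many proper linear subspaces; over $\bC$ such elements always exist. Finally, $\cF(\ell)=\mx$ for nonzero $\ell\leq\mm$, so
\begin{equation}\label{eq:wm}
w(\ell)=2-|\ell|\qquad\text{for }\ \zero\neq\ell\leq\mm.
\end{equation}

\section{Linear forms and the weight function}\label{s:forms}

\subsection{Pole vectors}\label{ss:forms}
Let $\Omega$ be the $\delta$-dimensional space of linear forms $\lambda:\Ob\to\bC$ that vanish on $\cO$. (Residues identify it with the space of dualizing forms modulo the holomorphic forms on the normalization. This explains the terminology but will not be used.) The \emph{pole vector} $P(\lambda)\leq\ccc$ has coordinates
\[
P_i(\lambda)=\min\{k\geq0\mid\lambda(t_i^k\bC\{t_i\})=0\}.
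\]
The subspace $\Omega(\ell)=\{\lambda\in\Omega\mid P(\lambda)\leq\ell\}$ is the dual of $\Ob/(\cO+I(\ell))$, so it has dimension $|\ell|-\hh(\ell)$. Hence
\begin{equation}\label{eq:w}
w(\ell)=\hh(\ell)-\dim\Omega(\ell)=|\ell|-2\dim\Omega(\ell).
\end{equation}
In particular, if $\ell_i\geq1$, then
\begin{equation}\label{eq:down}
w(\ell-e_i)-w(\ell)=
\begin{cases}
+1&\text{if some $\lambda\in\Omega(\ell)$ has $P_i(\lambda)=\ell_i$,}\\
-1&\text{otherwise.}
\end{cases}
\end{equation}

The ring $\cO$ acts on $\Omega$ by $(g\lambda)(f)=\lambda(gf)$. Multiplication by $g$ maps $t_i^k\bC\{t_i\}$ onto $t_i^{k+\vv_i(g)}\bC\{t_i\}$, where $t_i^\infty=0$. Therefore
\begin{equation}\label{eq:prod}
P_i(g\lambda)=\max\{P_i(\lambda)-\vv_i(g),\,0\}.
\end{equation}

\subsection{Local minima}\label{ss:locmin}
This subsection is needed only for Theorem \ref{th:B}. Its statements are found, in equivalent forms, in \cite[3.1, 3.2 and 5.2]{KNS}.

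A lattice point $p$ is a \emph{local minimum} if all lattice points of the form $p\pm e_i$ have larger weight. The kernel of $U:\bH^0_{2n}\to\bH^0_{2n-2}$ is free on the components of $S_n$ that miss $S_{n-1}$. By \eqref{eq:up} such a component contains no edge, so these components are precisely the local minima of weight $n$. Thus
\begin{equation}\label{eq:ker}
\operatorname{rank}\ker(U:\bH^0_{2n}\to\bH^0_{2n-2})=\#\{\text{local minima of weight }n\}.
\end{equation}

Taking generic elements of $\cF(p)$ and $\Omega(p)$ in \eqref{eq:up} and \eqref{eq:down}, we see that
\begin{itemize}
\item $p$ is a \emph{value} $\vv(f)$, $f\in\cO$, if and only if $w(p+e_i)>w(p)$ for all $i$;
\item $p$ is a pole vector if and only if $w(p-e_i)>w(p)$ for all $i$ with $p_i\geq1$.
\end{itemize}
So the local minima are the values which are also pole vectors, and the nonzero ones satisfy $\mm\leq p\leq\ccc$. The points $\zero$ and $\ccc$ are local minima: for $\ccc$, note that $t_i^{c_i}\in\cO$, and that $\cF(\ccc-e_i)\neq\cF(\ccc)$ would force $I(\ccc-e_i)\subset\cO$. If $m\geq2$, then $\mm$ is a local minimum as well, by \eqref{eq:wm}.

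\begin{lemma}\label{lem:ineq}
Let $p$ be a pole vector.

\noindent (a) We have $w(p)\leq0$. If $w(p)=0$, then $w(p-a)=w(a)$ for all $\zero\leq a\leq p$.

\noindent (b) If $p\geq2\mm$, then $w(p-\mm)\leq w(\mm)$.
\end{lemma}

\begin{proof}
Let $p=P(\lambda)$ and $\zero\leq a\leq b\leq p$. By \eqref{eq:prod}, the map $g\mapsto g\lambda$ embeds $\cF(a)/\cF(b)$ in $\Omega(p-a)/\Omega(p-b)$. Comparing dimensions gives
\[
w(b)-w(a)\leq w(p-b)-w(p-a).
\]
For $b=p$ this says $w(p)+w(p-a)\leq w(a)$. Adding the same inequality with $p-a$ in place of $a$ gives $w(p)\leq0$, and if $w(p)=0$ then both are equalities. For (b) take $a=\mm$ and $b=p-\mm$.
\end{proof}

\begin{lemma}\label{lem:mono}
The function $d(\ell)=w(\ell+\mm)-w(\ell)$ satisfies $d(a)\leq d(b)$ whenever $a\leq b$.
\end{lemma}

\begin{proof}
Multiplication by a generic $z\in\mx$ embeds $\cF(a)/\cF(b)$ in $\cF(a+\mm)/\cF(b+\mm)$.
\end{proof}

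\section{First application. The Nonpositivity Theorem}\label{s:nonpos}

\subsection{Finding a good direction}
All the algebra in the proof of Theorem \ref{th:A} is contained in the next statement.

\begin{proposition}\label{prop:dir}
If $w(\ell)\geq2$, then there is an index $i$ with $\ell_i\geq1$ such that
\begin{equation}\label{eq:dir}
w(x-e_i)=w(x)-1\quad\text{for every lattice point $x\leq\ell+\one$ with $x_i\geq\ell_i$.}
\end{equation}
\end{proposition}

\begin{proof}
Take a generic $\lambda\in\Omega(\ell+\one)$, so that $P(\mu)\leq P(\lambda)$ for all $\mu\in\Omega(\ell+\one)$.

Suppose that $P(\lambda)\geq\ell$. By \eqref{eq:prod}, the linear map $g\mapsto g\lambda$ sends $\mx$ into $\Omega(\ell)$, and its kernel lies in $\cF(\ell)$. As $\mx$ has codimension one in $\cO$, we get $\hh(\ell)-1\leq\dim\Omega(\ell)$. By \eqref{eq:w} this means $w(\ell)\leq1$, a contradiction.

Hence $P_i(\lambda)<\ell_i$ for some $i$. For $x$ as in the statement, every $\mu\in\Omega(x)\subset\Omega(\ell+\one)$ has $P_i(\mu)<\ell_i\leq x_i$. Now \eqref{eq:dir} follows from \eqref{eq:down}.
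\end{proof}

\subsection{Collapsing a rectangle}
Suppose that a cube of a cubical complex is a proper face of exactly one cube. Removing the interiors of these two cubes is called an \emph{elementary collapse}; the remaining subcomplex is a strong deformation retract of the original one.

\begin{theorem}\label{th:collapse}
For every lattice point $b$ and every $n\geq1$, the rectangle $R=\{x\in\bR^r\mid\zero\leq x\leq b\}$ collapses onto $S_n\cap R$.
\end{theorem}

\begin{proof}
For a set $V$ of lattice points, let $X(V)$ be the union of the cubes with all vertices in $V$. Starting from $V=R\cap\bZ^r$, delete the points of weight greater than $n$ one at a time, always choosing one of largest weight. At each step the chosen point $\ell$ has maximal weight $N\geq2$ in $V$, and $V$ contains all lattice points of $R$ of weight less than $N$. We must show that $X(V)$ collapses onto $X(V\setminus\{\ell\})$.

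Let $i$ be given by Proposition \ref{prop:dir}. Let $\mathcal Q$ be the set of cubes of $X(V)$ that contain $\ell$ and lie in the hyperplane $x_i=\ell_i$. For $Q\in\mathcal Q$ consider the prism $Q'=Q+[-1,0]e_i$. Each vertex $x$ of $Q$ satisfies $x\leq\ell+\one$, so by \eqref{eq:dir} the point $x-e_i\in R$ has weight less than $N$. Thus $Q'\subset X(V)$. On the other hand, \eqref{eq:dir} with $x=\ell+e_i$ gives $w(\ell+e_i)=N+1$, so $\ell+e_i\notin V$. Consequently the cubes of $X(V)$ containing $\ell$ are partitioned into the pairs $\{Q,Q'\}$, $Q\in\mathcal Q$.

Remove these pairs in order of decreasing dimension. Any cube other than $Q$ and $Q'$ that contains $Q$ belongs to the pair of some $Q_1\supsetneq Q$, so it is removed earlier than $Q$. Hence each removal is an elementary collapse, and what remains is $X(V\setminus\{\ell\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
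By \eqref{eq:w} we have $w(\ell)\geq|\ell|-2\delta$, so $S_n\subset R$ for large $b$. By Theorem \ref{th:collapse}, $S_n$ is then a deformation retract of the contractible space $R$.
\end{proof}

\begin{remark}
It is noted in \cite[2.8]{KNS} that the theorem also holds for a good local semigroup $\mathcal S\subset\bZ^r_{\geq0}$, where there may be no ring. In that setting $w=2\hh-|\cdot|$ with $\hh(\zero)=0$ and $\hh(\one)=1$. Along a step $x\to x+e_i$ the function $\hh$ rises by one if there is a \emph{witness} $s\in\mathcal S$ with $s\geq x$ and $s_i=x_i$, and is constant otherwise. The collapse is unchanged, and Proposition \ref{prop:dir} can be proved with the dual paths of \cite[3.2]{KNS} in place of $\lambda$, as follows.

Starting at $\ell+\one$, subtract basis vectors as long as this lowers $w$, and call the endpoint $p$. Then $w(\ell+\one)-w(p)=|\ell+\one-p|$, so every step inside the box between $p$ and $\ell+\one$ has a witness. If $p_i<\ell_i$ for some $i$, the witnesses of the two steps from $\ell+\one-2e_i$ to $\ell+\one$ give \eqref{eq:dir}. Otherwise $\zero\leq p-\ell\leq\one$. A step $x\to x+e_i$ and its mirror image $p-x-e_i\to p-x$ cannot both have witnesses, since their sum would witness $p-e_i\to p$. Summing along an increasing path from $\zero$ to $\ell$ gives $\hh(\ell)+\hh(p)-\hh(p-\ell)\leq|\ell|$. As $\hh(p)\geq\hh(\ell)$ and $\hh(p-\ell)\leq1$, this contradicts $w(\ell)\geq2$.
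\end{remark}

\section{Second application. Detecting Gorenstein germs}\label{s:gor}

\subsection{Local minima of weight zero}
As in \cite[3.2]{KNS}, we examine the point $p+\mm$. Nakayama's lemma then takes the place of the argument with infinite paths used there.

\begin{proposition}\label{prop:zero}
If $m\geq3$ and $p\neq\zero$ is a local minimum with $w(p)=0$, then $p=\ccc$.
\end{proposition}

\begin{proof}
We know that $\mm\leq p\leq\ccc$. Lemma \ref{lem:ineq}(a) gives $w(p-\mm)=w(\mm)=2-m$. Hence, by Lemma \ref{lem:mono},
\[
w(p+\mm)=d(p)\geq d(p-\mm)=m-2>0.
\]
By Lemma \ref{lem:ineq}(a) again, $p+\mm$ is not a pole vector, so $w(p+\mm-e_i)=w(p+\mm)-1$ for some $i$. Since $w(p-e_i)=w(p)+1$, the estimate improves to
\[
d(p)=d(p-e_i)+2\geq d(p-\mm)+2=m.
\]
This says that $\dim\cF(p)/\cF(p+\mm)\geq m=\dim I(p)/I(p+\mm)$. Therefore $I(p)=\cF(p)+zI(p)$, where $z\in\mx$ has value $\mm$. As $I(p)$ is a finite $\cO$-module, Nakayama's lemma gives $I(p)=\cF(p)\subset\cO$. Thus $p\geq\ccc$.
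\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}(a)]
The germ is singular, so $\zero$ and $\ccc$ are distinct local minima. By \eqref{eq:ker} and Proposition \ref{prop:zero}, the kernel has rank $2$ if $w(\ccc)=0$ and rank $1$ otherwise. Apply \eqref{eq:gor}.
\end{proof}

\begin{remark}\label{rem:small}
The module $\bH^0$ also separates the cases $m=1$, $m=2$ and $m\geq3$, as in \cite[2.7]{KNS}. If $m=1$, then $w(\ell)=\ell$ and $\bH^0_{\rm red}=0$. If $m\geq2$, then $S_0$ contains both $\mm$ and the isolated point $\zero$, so $\bH^0_{\rm red}\neq0$. In particular, the bound $n>0$ in Theorem \ref{th:A} is sharp.

Negative weights occur exactly when $m\geq3$. In one direction, $w(\mm)=2-m$. In the other, let $k\geq0$ be minimal with $k\mm\geq\ell$, and let $\vv(z)=\mm$. Then $1,z,\ldots,z^{k-1}$ are independent modulo $\cF(\ell)$, so $\hh(\ell)\geq k\geq|\ell|/m$. Hence $w\geq0$ if $m\leq2$. In that case $w(\ccc)=0$ by Lemma \ref{lem:ineq}(a), and the germ is Gorenstein. For $m=2$ the points $\zero\neq\ccc$ show that the kernel in Theorem \ref{th:B}(a) has rank at least $2$.
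\end{remark}

\section{Third application. The multiplicity of a plane curve}\label{s:mult}

\subsection{Local minima cut out by smooth germs}
Apart from the Gorenstein property, planarity enters only through the following estimate.

\begin{lemma}\label{lem:plane}
Let $(C,o)$ be a singular plane curve germ, and let $p\neq\zero$ be a local minimum with $p\not\geq2\mm$. Then $w(p)\leq2-m$.
\end{lemma}

\begin{proof}
Write $p=\vv(f)$. The hypotheses give $f\in\mx\setminus\mx^2$. Since $\dim\mx/\mx^2=2$, a generic $z\in\mx$ satisfies both $\vv(z)=\mm$ and $\mx=(f,z)$. Let $k\geq1$ be minimal with $k\mm\geq p$. Then $\cF(p)$ contains $f$ and $z^k$, so $\hh(p)\leq k$.

Set $q=\max\{p-(k-1)\mm,\zero\}$, coordinatewise. By the choice of $k$ we have $\zero\neq q\leq\mm$. If $q$ were some $e_i$, then $z^{k-1}$ would lie in $\cF(p-e_i)\setminus\cF(p)$, giving $w(p-e_i)<w(p)$. Hence $|q|\geq2$.

Moreover, $p-\mm\geq(k-1)q$. If $k=1$ or $q_j=0$, the $j$-th coordinate of this inequality is just $p_j\geq m_j$. Otherwise $p_j-m_j=q_j+(k-2)m_j\geq(k-1)q_j$. Summing over $j$ gives $|p|-m\geq2(k-1)$, and so $w(p)\leq2k-|p|\leq2-m$.
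\end{proof}

\subsection{The Multiplicity Formula}
The remaining local minima are handled by symmetry and Lemma \ref{lem:mono}, as in \cite[5.2]{KNS}.

\begin{proof}[Proof of Theorem \ref{th:B}(b)]
The point $\mm$ is a local minimum of weight $2-m<0$. By \eqref{eq:ker}, it remains to show that every local minimum $p$ of negative weight has $w(p)\leq w(\mm)$.

By \eqref{eq:gor} we have $w(\ccc)=0$. Hence $p\neq\zero,\ccc$, and Lemma \ref{lem:ineq}(a) gives $w(\ccc-a)=w(a)$ for $\zero\leq a\leq\ccc$. Put $p'=\ccc-p$, so that $w(p')=w(p)$. Since $p\geq\one$, we have $w(p'+e_i)=w(p-e_i)>w(p')$ for all $i$. So $p'$ is a nonzero value, and $p'\geq\one$. Then also $w(p'-e_i)=w(p+e_i)>w(p')$ for all $i$. Thus $p'$ is a nonzero local minimum too.

If $p\not\geq2\mm$ or $p'\not\geq2\mm$, apply Lemma \ref{lem:plane} to that point. Otherwise the inequality $d(p-\mm)\leq d(p)$ and Lemma \ref{lem:ineq}(b) give
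\[
2w(p)\leq w(p-\mm)+w(p+\mm)=w(p-\mm)+w(p'-\mm)\leq2w(\mm).\qedhere
\]
\end{proof}

\begin{remark}
In \cite[5.2]{KNS} the formula is also established for irreducible Gorenstein germs with at most one value in the open interval $(m,2m)$. The proof above covers them as well. Indeed, a local minimum $p$ in that interval has $\hh(p)=2$, and $p\geq m+2$ because $p-1$ is not a value. So the conclusion of Lemma \ref{lem:plane} still holds.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AN} T. \'Agoston and A. N\'emethi, \emph{Analytic lattice cohomology of isolated curve singularities}, arXiv:2301.08981.

\bibitem{Bass} H. Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{Forman} R. Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134} (1998), 90--145.

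\bibitem{KNS1} A. A. Kubasch, A. N\'emethi and G. Schefler, \emph{Multiplicity and lattice cohomology of plane curve singularities}, Rev. Roumaine Math. Pures Appl. \textbf{69} (2024).

\bibitem{KNS} A. A. Kubasch, A. N\'emethi and G. Schefler, \emph{Structural properties of the lattice cohomology of curve singularities}, arXiv:2410.00551.

\bibitem{N} A. N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 507--543.

\bibitem{NS} A. N\'emethi and G. Schefler, \emph{Lattice homology of integrally closed submodules and Artin algebras}, arXiv:2603.26189.

\bibitem{Serre} J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics \textbf{117}, Springer, 1988.

\end{thebibliography}

\end{document}
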